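\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Con}{Con}

\begin{document}

\title{The structure of abelian varieties of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 08B05; Secondary: 03C05, 08A05, 08A30}
\keywords{Abelian algebra, idempotent variety, quasi-affine algebra,
strongly abelian congruence, term condition}

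\begin{abstract}
We prove that every algebra in an abelian variety has a largest
strongly abelian congruence, and that the quotient by this congruence
is quasi-affine. Collapsing the strongly abelian intervals of the
congruence lattice yields a complete homomorphic image of a submodule
lattice. No finiteness is assumed. As an application we classify all
idempotent abelian varieties.
\end{abstract}

\maketitle

\section{Background}\label{back}

Modules and unary algebras are the two basic examples of abelian
algebras. A recurring problem is to decide how far other abelian
algebras are assembled from these two kinds. Under suitable Maltsev
conditions only the first kind occurs: abelian algebras are affine in
congruence modular varieties \cite{herrmann}, and quasi-affine in
varieties with a nontrivial idempotent Maltsev condition \cite{KS}.
For finite algebras the answer comes from tame congruence theory
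\cite{HM}. An abelian prime quotient is either strongly abelian
(type~{\bf 1}) or governed by a vector space (type~{\bf 2}).
Decidable locally finite abelian varieties \cite{MV} and superstable
varieties \cite{HSV} even split into a strongly abelian factor and an
affine factor.

Much less is known about an abelian variety with no further
hypothesis. Kearnes, Kiss and Szendrei \cite{KKS} proved that its
strongly abelian members form a subvariety, and that the variety is
affine if this subvariety is trivial. This separates the two types for
minimal varieties. In other varieties both types can occur inside one
algebra, and their theorem does not describe such algebras.

Our purpose is to establish the division into two types for every
algebra and every congruence in an arbitrary abelian variety. We set
three goals.

\bigskip

\noindent
{\bf Goal 1.} Split each algebra into a strongly abelian part and a
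linear part.

\bigskip

\noindent
{\bf Goal 2.} Describe each congruence lattice, up to its strongly
abelian intervals, in terms of modules.

\bigskip

\noindent
{\bf Goal 3.} Classify the idempotent abelian varieties.

\bigskip

Goal 1 is met by Theorems~\ref{I} and \ref{II}. Every algebra $\A$ in
an abelian variety has a largest strongly abelian congruence $\sigma$.
The quotient $\A/\sigma$ is quasi-affine and has no nontrivial
strongly abelian congruence. In particular, each simple algebra in the
variety is strongly abelian or quasi-affine.

Goal 2 is met by Theorem~\ref{III}. We attach to the variety a ring
$R$ and an ideal $I=I^2$, and to each algebra an $R$-module. There is
a complete lattice homomorphism from $\Con(\A)$ onto the lattice of
those submodules $N$ for which $IN=N$. It collapses exactly the
strongly abelian intervals. The results of \cite{KKS} quoted above
follow (Corollary~\ref{kks}), with a proof that does not use the
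theory of Maltsev conditions.

Goal 3 is met by Theorem~\ref{idem}. Up to term equivalence, the
idempotent abelian varieties correspond bijectively to the pairs
$(R,I)$ such that $r\in Ir$ for all $r\in I$, and $R/I$ is the ring of
continuous integer-valued functions on a Boolean space. The minimal
ones were classified by Kearnes \cite{K00}.

The division into two types persists beyond abelian varieties.
Theorem~\ref{nil} proves it for prime quotients in a class of
varieties that includes all nilpotent ones.
Example~\ref{ex3} shows that it fails for simple abelian algebras in
general. We do not classify strongly abelian algebras or varieties,
so the third goal of \cite{KKS} is not addressed here.

The methods of the finite theory are not available in our setting.
Example~\ref{ex1} is a simple algebra in an abelian variety that is
not strongly abelian, yet has no polynomial that is Maltsev on even a
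two-element set. We work instead with binary polynomials that are
constant on the diagonal. We show that abelian varieties have enough
of them, and that they give rise to symmetric polynomials of every
arity. The linearization we use is that of Quackenbush \cite{Q} and
Kearnes and Szendrei \cite{KS}. Quasi-affine representations were
derived from cancellative binary polynomials in \cite{K95,SS}.
Lemma~\ref{trans} is a weak form of the identities of Klukovits
\cite{Kl}, which hold in locally finite abelian varieties by a theorem
of Kiss and Valeriote \cite{KV}.

\section{Terminology and notation}\label{prelim}

General background can be found in \cite{HM,KK}. Boldface lowercase
letters denote tuples. If $\alpha,\beta\in\Con(\A)$, an
\emph{$\alpha,\beta$-matrix} is a matrix
\begin{equation}\label{matrix}
\begin{bmatrix} t(\w a,\w u)&t(\w a,\w v)\\ t(\w b,\w u)&t(\w b,\w v)\end{bmatrix}
=\begin{bmatrix}p&q\\ r&s\end{bmatrix},
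\end{equation}
where $t$ is a polynomial, $\w a\mathrel\alpha\w b$ and
$\w u\mathrel\beta\w v$. By lengthening $\w u$ and $\w v$ we may take
$t$ to be a term. The commutator $[\alpha,\beta]$ is the least
congruence $\delta$ such that $p\mathrel\delta q$ implies
$r\mathrel\delta s$ for all these matrices. The set of
$\alpha,\alpha$-matrices is closed under transposition and under
exchanging rows or columns.

A congruence $\alpha$ is
\begin{itemize}
\item \emph{abelian} if $p=q$ implies $r=s$ for all
$\alpha,\alpha$-matrices (the \emph{term condition});
\item \emph{strongly abelian} if it is abelian and $p=s$ implies
$p=r$ for all $\alpha,\alpha$-matrices;
\item \emph{linear} if, in the free abelian group $\Z[A]$, the
subgroup generated by the elements $p-q-r+s$ coming from
$\alpha,\alpha$-matrices contains no $a-b$ with $a\ne b$ in $A$;
\item \emph{nilpotent} if the sequence $\alpha_0=\alpha$,
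$\alpha_{i+1}=[\alpha,\alpha_i]$ reaches $0$.
\end{itemize}
Linearity is the vanishing of the linear commutator of \cite{KS}. An
algebra has one of these properties if its total congruence does, and
a variety has it if all its members do. An interval $\alpha\le\beta$
has it if the congruence $\beta/\alpha$ of $\A/\alpha$ does.

An algebra is \emph{affine} if it is abelian and has a Maltsev term.
It is \emph{quasi-affine} if it embeds in an algebra whose universe is
an abelian group and whose operations have the form
$\sum\varphi_i(x_i)+c$, with each $\varphi_i$ additive.

Let $L(\A)$ be the quotient of $\Z[A]$ by the elements $p-q-r+s$
coming from all $1,1$-matrices. Write $[a]$ for the image of $a\in A$.
For $\theta\in\Con(\A)$, let $D(\theta)$ be the subgroup of $L(\A)$
generated by the $[a]-[b]$ with $a\mathrel\theta b$, and put
$D(\A)=D(1)$. Homomorphisms of algebras induce homomorphisms of these
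groups. Matrices lift along surjections, so
$D(\A/\theta)=D(\A)/D(\theta)$.

A unary polynomial maps matrices to matrices, and so induces an
endomorphism of $L(\A)$. Hence each variable $x_i$ of a polynomial $t$
has a \emph{coefficient} $\partial_it$, the endomorphism of $D(\A)$
given by
\[
\partial_it\,([a]-[b])=[t(\dots,a,\dots)]-[t(\dots,b,\dots)].
\]
By the defining relations of $L(\A)$, this does not depend on the
values of the other variables. We also write $\partial_xt$ for the
coefficient of a variable $x$. Changing one variable at a time gives
\begin{equation}\label{lin}
[t(\w a)]-[t(\w b)]=\sum_i\partial_it\,([a_i]-[b_i]).
\end{equation}
If $a\mapsto[a]$ is injective and $o\in A$, then by (\ref{lin}) the map
$a\mapsto[a]-[o]$ is a quasi-affine representation. Conversely,
$p-q-r+s=0$ in any such representation. Thus an algebra is
quasi-affine if and only if it is linear.

\section{Cancellation and linearity}\label{canc}

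In this section $\A$ is any algebra and $\alpha$ is an abelian
congruence of $\A$. A binary polynomial $k$ \emph{cancels on} an
$\alpha$-class $U$ if $k(x,x)$ is constant for $x\in U$. The model for
this notion is $k(x,y)=r(x-y)$ in a module.

\begin{lm}\label{sym}
Let $n\ge1$ and $m=n+1$. Let $k_1,\dots,k_m$ be binary polynomials and
let $c\in A$. Put $c_m=c$, $c_{j-1}=k_j(c_j,c_j)$ and
$f_j(x)=k_j(x,c_j)$. Assume that $k_j$ cancels on $c_j/\alpha$ for each
$j$. Then there is an $n$-ary polynomial $G$ that is symmetric on
$c/\alpha$ and satisfies
\[
G(x,c,\dots,c)=f_1\circ\cdots\circ f_m(x).
\]
\end{lm}

\begin{proof}
Take a variable $x_v$ for each vertex $v$ of the cube $\{0,1\}^m$. Put
$K_v=x_v$ for these words, and put $K_v=k_j(K_{v0},K_{v1})$ for words
$v$ of length $j-1<m$. Let $K$ be the polynomial indexed by the empty
word. All variables will range over $U=c/\alpha$. If $v$ has length
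$j$, then $K_v$ takes its values in $c_j/\alpha$, and it equals $c_j$
when all of its variables equal $c$.

\begin{clm}\label{edge}
If two adjacent vertices carry the same value, then changing that
common value within $U$ does not change the value of $K$.
\end{clm}

\cproof
Suppose the vertices differ in position $j$, and let $v$ be their
common prefix of length $j-1$. Give both the value $x\in U$, and give
every other vertex the value $c$. Then $K_{v0}=K_{v1}$, so
$K_v=c_{j-1}$, and hence $K=c_0$ whatever $x$ is. By the term
condition, $K$ remains independent of $x$ when the other vertices are
given arbitrary values in $U$.
\cqed

Let $u=10\cdots0$. Its neighbours are $v_1=00\cdots0$ and $m-1$ further
vertices $v_2,\dots,v_m$. Define $G(x_1,\dots,x_n)$ by placing $x_i$ at
$v_i$ for $i\le n$, and $c$ everywhere else. The displayed formula is
immediate.

Suppose that distinct indices $i,j$ are given and that $(v_i,u,v_j)$
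carries the values $(a,c,c)$. By Claim~\ref{edge} we may pass to
$(a,a,a)$ and then to $(c,c,a)$ without changing $K$. So a value can be
moved to any neighbour of $u$ that carries $c$. Since $v_m$ is spare,
three such moves exchange any two arguments of $G$.
\end{proof}

\begin{thm}\label{crit}
Assume that whenever $a\mathrel\alpha b$ and $a\neq b$, some polynomial
$k$ cancels on $a/\alpha$ and has $k(a,a)\ne k(b,a)$. Then $\alpha$ is
linear.
\end{thm}

\begin{proof}
Suppose not. The set of elements $p-q-r+s$ is closed under negation,
so there are $a\ne b$ and $\alpha,\alpha$-matrices with
\begin{equation}\label{rel}
a+\sum_{i=1}^{\ell}(q_i+r_i)=b+\sum_{i=1}^{\ell}(p_i+s_i)
\quad\text{in }\Z[A].
\end{equation}
The entries of each matrix lie in a single $\alpha$-class. Comparing
coefficients class by class, we see that $b\in U:=a/\alpha$ and that
the matrices outside $U$ can be discarded.

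Put $n=2\ell+1$, $m=n+1$, $c_m=a$ and $b_m=b$. For $j=m,\dots,1$ in
turn, use the hypothesis to choose $k_j$ cancelling on $c_j/\alpha$
such that $c_{j-1}:=k_j(c_j,c_j)$ differs from
$b_{j-1}:=k_j(b_j,c_j)$. Lemma~\ref{sym} gives a polynomial $G$,
symmetric on $U$, with
\begin{equation}\label{sep}
G(a,a,\dots,a)\neq G(b,a,\dots,a).
\end{equation}

Consider an $\alpha,\alpha$-matrix (\ref{matrix}) with entries in $U$,
and a tuple $\w z$ from $U$. By symmetry,
\[
G\big(t(\w a,\w u),t(\underline{\w a},\w v),\w z\big)
=G\big(t(\w a,\w v),t(\underline{\w a},\w u),\w z\big).
\]
The term condition lets us change the underlined tuples to $\w b$,
which gives $G(p,s,\w z)=G(q,r,\w z)$. The two sides of (\ref{rel})
list the same multiset. Therefore
\[
G(a,q_1,r_1,\dots,q_\ell,r_\ell)=G(b,p_1,s_1,\dots,p_\ell,s_\ell)
=G(b,q_1,r_1,\dots,q_\ell,r_\ell).
\]
By the term condition this contradicts (\ref{sep}).
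\end{proof}

\section{Strongly abelian and linear parts}\label{main}

Throughout this section $\V$ is an abelian variety and $\A\in\V$. We
establish three Facts in order.
\begin{enumerate}
\item[(I)] $\A$ has a largest strongly abelian congruence $\sigma$.
\item[(II)] $\A/\sigma$ is quasi-affine.
\item[(III)] Up to strongly abelian intervals, the congruences of $\A$
correspond to submodules of $D(\A)$.
\end{enumerate}

Say that a term $w$ \emph{separates} $a$ and $b$ if
$w(a,\w c)\ne w(b,\w c)$ for some tuple $\w c$. By the term condition,
this then holds for every $\w c$. A term $k(x,y,\w z)$ is
\emph{cancelling} if
\[
\V\models k(x,x,\w z)\approx k(y,y,\w z).
\]
If $k$ is cancelling and $g(x,\w s)$ is any term, then the terms
\begin{equation}\label{closure}
g(k(x,y,\w z),\w s)\qquad\text{and}\qquad k(g(x,\w s),g(y,\w s),\w z)
\end{equation}
are cancelling.

A \emph{fold} of $\A$ is a pair $(p,q)$ such that
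\begin{equation}\label{fold}
t(\w a,\w u)=p=t(\w b,\w v)\qquad\text{and}\qquad t(\w b,\w u)=q
\end{equation}
for some polynomial $t$ and some tuples. Unary polynomials and
homomorphisms map folds to folds. If $k$ is cancelling, then
$(k(a,a,\w c),k(b,a,\w c))$ is a fold.

\begin{lm}\label{trans}
Let $t(\w x,\w y)$ be a term, and suppose that
$t(\w b,\w u)\ne t(\w b,\w v)$ in $\A$. Then there is a term
$w(z,\w x,\w s)$ such that
\begin{enumerate}
\item $w(t(\w x,\w y),\w x,\w s)$ is independent of $\w x$ throughout
$\V$, and
\item $w$ separates $t(\w b,\w u)$ and $t(\w b,\w v)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\F$ be the free algebra of $\V$ on $\w x,\w x',\w y,\w y'$. Let
$\gamma$ be the congruence generated by
$(t(\w x,\w y),t(\w x,\w y'))$. Since $\F/\gamma$ is abelian, $\gamma$
contains $(t(\w x',\w y),t(\w x',\w y'))$. These two elements are
therefore joined by a chain whose links are unordered pairs
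\[
\big\{w_i(t(\w x,\w y),\w x,\w x',\w y,\w y'),\;
w_i(t(\w x,\w y'),\w x,\w x',\w y,\w y')\big\}
\]
for some terms $w_i$. Substituting $\w y$ for $\w y'$ collapses every
link, so
\[
\V\models w_i(t(\w x,\w y),\w x,\w x',\w y,\w y)\approx t(\w x',\w y).
\]
The right side does not contain $\w x$. By the term condition, each
$w_i$ satisfies (1).

Now evaluate the chain in $\A$ at $\w x=\w x'=\w b$, $\w y=\w u$ and
$\w y'=\w v$. Its endpoints become distinct, so some link is
nontrivial. The corresponding $w_i$ satisfies (2).
\end{proof}

The next lemma is the key step. It applies Lemma~\ref{trans} twice,
the second time to the term produced the first time.

\begin{lm}\label{key}
If $(p,q)$ is a fold and $p\neq q$, then some cancelling term separates
$p$ and $q$.
\end{lm}

\begin{proof}
Take a term $t$ and tuples as in (\ref{fold}). Let $w$ be given by
Lemma~\ref{trans}, and fix a tuple $\w d$ of values for $\w s$. By (1)
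and (2) of that lemma,
\begin{equation}\label{swap}
w(p,\w a,\w d)=w(q,\w b,\w d)\ne w(p,\w b,\w d).
\end{equation}
The outer expressions in (\ref{swap}) have the same first argument. So
Lemma~\ref{trans} applies to $w$, with $z$ in the role of $\w x$ and
$(\w x,\w s)$ in the role of $\w y$. It yields a term $w'$ that
separates $w(p,\w a,\w d)$ and $w(p,\w b,\w d)$, and for which
$w'(w(z,\w x,\w s),z,\w s')$ is independent of $z$.

The last property says that
\[
k(z,z',\w x,\w s,\w s')=w'(w(z,\w x,\w s),z',\w s')
\]
is cancelling. By (\ref{swap}), $w'$ separates $w(q,\w b,\w d)$ and
$w(p,\w b,\w d)$. Hence $k$ separates $q$ and $p$.
\end{proof}

Define $\sigma=\sigma(\A)$ to be the set of pairs that no cancelling
term separates. Lemma~\ref{key} says that every fold in $\sigma$ is
trivial. The following theorem contains Fact (I).

\begin{thm}\label{I}
The relation $\sigma$ is the largest strongly abelian congruence of
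$\A$. The quotient $\A/\sigma$ has no nontrivial strongly abelian
congruence.
\end{thm}

\begin{proof}
Clearly $\sigma$ is an equivalence relation. The second term in
(\ref{closure}) shows that unary polynomials preserve it, so it is a
congruence. In a $\sigma,\sigma$-matrix with $p=s$, the pair $(p,r)$
is a fold in $\sigma$, and so $p=r$. Thus $\sigma$ is strongly abelian.

Let $\theta$ be strongly abelian, let $a\mathrel\theta b$, and let $k$
be cancelling. From $k(a,a,\w c)=k(b,b,\w c)$ we get
$k(a,a,\w c)=k(b,a,\w c)$. Hence $\theta\le\sigma$.

Finally, suppose that $(a/\sigma,b/\sigma)\in\sigma(\A/\sigma)$. Then
every fold $(k(a,a,\w c),k(b,a,\w c))$ with $k$ cancelling lies in
$\sigma$, and is therefore trivial. So $a\mathrel\sigma b$.
\end{proof}

We now introduce the ring of $\V$. Take the free ring on the symbols
$\partial_it$, where $t$ ranges over the terms. It acts on every
$D(\A)$ with $\A\in\V$. Let $R=R_\V$ be its quotient by the ideal of
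elements that act as zero on all of these groups. The actions commute
with the maps induced by homomorphisms. Hence, if $x\ne y$ are free
generators of a free algebra of $\V$, then
\begin{equation}\label{faith}
r([x]-[y])=0\quad\text{implies}\quad r=0 .
\end{equation}
A product of coefficients is a coefficient of a composite term, so the
coefficients generate $R$ additively.

Let $I=I_\V$ be the additive subgroup generated by the coefficients
$\partial_xk$ of the cancelling terms $k(x,y,\w z)$. It is a two-sided
ideal by (\ref{closure}). Each $D(\theta)$ is a submodule of $D(\A)$.
In the other direction, each submodule $N$ of $D(\A)$ determines a
congruence
\[
\theta_N=\{(a,b)\mid [a]-[b]\in N\}.
\]

Here is Fact (II).

\begin{thm}\label{II}
The algebra $\A/\sigma$ is quasi-affine, and
\begin{equation}\label{ann}
\sigma=\{(a,b)\mid I([a]-[b])=0\}.
\end{equation}
A fold $(p,q)$ with $[p]=[q]$ is trivial.
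\end{thm}

\begin{proof}
By Theorem~\ref{I}, any two distinct elements of $\A/\sigma$ are
separated by a cancelling term. Fixing its parameters gives a
polynomial that cancels on the whole universe. By Theorem~\ref{crit},
$\A/\sigma$ is linear, that is, quasi-affine.

It follows that $[p]=[q]$ in $L(\A)$ implies $p\mathrel\sigma q$.
Together with Lemma~\ref{key}, this gives the last assertion.

The inclusion $\subseteq$ in (\ref{ann}) is clear. Conversely, if
$I([a]-[b])=0$ and $k$ is cancelling, then
$[k(a,a,\w c)]=[k(b,a,\w c)]$. This fold is therefore trivial, so $k$
does not separate $a$ and $b$.
\end{proof}

Fact (III) needs some information about the ideal $I$.

\begin{lm}\label{ideal}
The following hold.
\begin{enumerate}
\item If $(p,q)$ is a fold, then $[p]-[q]\in I([p]-[q])$.
\item If $k$ is cancelling and $r=\partial_xk$, then $r\in Ir$. Hence
$I^2=I$.
\item If $N$ is a submodule of $D(\A)$, then
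$IN\subseteq D(\theta_N)\subseteq N$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), put $N=I([p]-[q])$. For each cancelling $k$, the pair
$(k(p,\w c),k(q,\w c))$ lies in $\theta_N$. By Lemma~\ref{key}, the
image of our fold in $\A/\theta_N$ is trivial. Thus $[p]-[q]\in N$.

For (2), apply (1) to the fold $(k(x,x,\w z),k(y,x,\w z))$ in a free
algebra, and use (\ref{faith}).

In (3) only the first inclusion needs proof. Let
$d=\sum_{i=1}^n([a_i]-[b_i])\in N$. Since $I=I^{n+1}$, it suffices to
show that $rd\in D(\theta_N)$ when
$r=\partial_xk_1\cdots\partial_xk_{n+1}$ with each $k_j$ cancelling.
Fix the parameters of the $k_j$ and apply Lemma~\ref{sym} with
$\alpha=1$. The resulting polynomial $G$ has first coefficient $r$. By
symmetry, all its coefficients equal $r$. Now (\ref{lin}) gives
$[G(\w a)]-[G(\w b)]=rd\in N$. So $G(\w a)\mathrel{\theta_N}G(\w b)$,
and $rd\in D(\theta_N)$.
\end{proof}

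Let $\Lambda(\A)$ be the set of submodules $N$ of $D(\A)$ with $IN=N$.
Because $I^2=I$, this is a complete lattice in which joins are sums and
the meet of a family $N_j$ is $I\bigcap N_j$. For arbitrary submodules
$N_j$ we have
\[
I\textstyle\sum N_j=\sum IN_j\qquad\text{and}\qquad
I\bigcap N_j=I\bigcap IN_j .
\]
So $N\mapsto IN$ is a complete homomorphism from the full submodule
lattice of $D(\A)$ onto $\Lambda(\A)$. In particular, $\Lambda(\A)$ is
modular.

\begin{thm}\label{III}
The map $\Phi(\theta)=I\,D(\theta)$ is a complete lattice homomorphism
from $\Con(\A)$ onto $\Lambda(\A)$. An interval $\alpha\le\beta$ is
strongly abelian if and only if $\Phi(\alpha)=\Phi(\beta)$.
\end{thm}

\begin{proof}
For $\theta\in\Con(\A)$, define $\theta^+$ by
$\theta^+/\theta=\sigma(\A/\theta)$. Thus $a\mathrel{\theta^+}b$ if and
only if $k(a,\w c)\mathrel\theta k(b,\w c)$ for all cancelling $k$ and
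all $\w c$. This shows that $\theta\mapsto\theta^+$ preserves arbitrary
meets.

By (\ref{ann}) applied to $\A/\theta$, we have $\psi\le\theta^+$ if
and only if $ID(\psi)\subseteq D(\theta)$. Since $I^2=I$, this can be
rewritten as
\begin{equation}\label{adj}
\psi\le\theta^+\quad\Longleftrightarrow\quad
\Phi(\psi)\subseteq\Phi(\theta).
\end{equation}
The assertion about intervals follows from (\ref{adj}) and
Theorem~\ref{I}.

If $N\in\Lambda(\A)$, then $\Phi(\theta_N)=N$ by
Lemma~\ref{ideal}(3). So $\Phi$ is surjective. It preserves joins
because $D(\bigvee\theta_j)=\sum D(\theta_j)$.

For meets, let $N$ be the meet of the $\Phi(\theta_j)$ in
$\Lambda(\A)$. Certainly $\Phi(\bigwedge\theta_j)\subseteq N$. By
(\ref{adj}) we have $\theta_N\le\theta_j^+$ for every $j$. Hence
$\theta_N\le(\bigwedge\theta_j)^+$, and (\ref{adj}) gives
$N\subseteq\Phi(\bigwedge\theta_j)$.
\end{proof}

\begin{cor}\label{conseq}
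Let $\A$ belong to an abelian variety.
\begin{enumerate}
\item If the intervals $\alpha\le\beta$ and $\beta\le\gamma$ are
strongly abelian, then so is $\alpha\le\gamma$.
\item An interval projective to a strongly abelian interval is strongly
abelian. The critical interval of every pentagon in $\Con(\A)$ is
strongly abelian.
\item If $\A$ is subdirectly irreducible, then its monolith is strongly
abelian or $\A$ is quasi-affine. \qed
\end{enumerate}
\end{cor}

\begin{remark}
For a finite solvable algebra, collapsing the strongly solvable
intervals of the congruence lattice produces a modular lattice
\cite[Chapter~7]{HM}. A finite simple abelian algebra is strongly
abelian or quasi-affine \cite[Chapter~13]{HM}. Theorem~\ref{III} and
Corollary~\ref{conseq}(3) are the counterparts of these results for
abelian varieties, with no bound on cardinality.
\end{remark}

We close the section by recovering the theorems of \cite{KKS}.

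\begin{cor}\label{kks}
The strongly abelian members of $\V$ form a subvariety. If this
subvariety is trivial, then $\V$ is affine.
\end{cor}

\begin{proof}
By Theorem~\ref{I}, the strongly abelian members are defined by the
identities $k(x,x,\w z)\approx k(y,x,\w z)$ with $k$ cancelling.
Suppose that all such members are trivial, and let $\F$ be free on
$x,y$.

Consider the pairs $(k(g,\w h),k(g',\w h))$ in $\F$ with $k$
cancelling. By (\ref{closure}), the equivalence relation they generate
is a congruence. Its quotient is strongly abelian, hence trivial. So
there is a chain $x=c_0,\dots,c_n=y$ of such pairs.

Let $(a,b)\in\sigma(\A)$. For $g\in F$ write $g^0=g(a,a)$ and
$g^1=g(a,b)$, so that $g^0\mathrel\sigma g^1$. If
$(c_{j-1},c_j)=(k(g,\w h),k(g',\w h))$, then
$c_{j-1}^1=k(g^0,\w h^1)$ and $c_j^1=k(g'^0,\w h^1)$. By the term
condition, $c_{j-1}^0=c_{j-1}^1$ implies $c_j^0=c_j^1$. Induction gives
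$a=b$. Thus $\sigma=0$ throughout $\V$, and every member of $\V$ is
quasi-affine.

Next consider only the pairs $(k(x,x,x,y),k(y,x,x,y))$ in $\F$, where
$k$ is a $4$-ary cancelling term. They again generate a congruence
$\theta$ as an equivalence relation, and $(x,y)\in\theta^+=\theta$.
Let $k_1,\dots,k_n$ be the terms in a chain of these pairs from $x$ to
$y$, and put $r_j=\partial_1k_j$. Summing along the chain and using
(\ref{faith}) gives $\sum\pm r_j=1$ for suitable signs. Identifying $y$
with $x$ collapses the chain, so $k_j(x,x,z,z)\approx z$.

The terms $k_j(x,y,z,z)$ and $k_j(y,x,z,z)$ therefore have classes
$[z]\pm r_j([x]-[y])$. Composing them in the variable $z$ gives a term
$m$ with $[m(x,y,z)]=[x]-[y]+[z]$. Since $a\mapsto[a]$ is injective,
$m$ is a Maltsev term.
\end{proof}

\section{Idempotent abelian varieties}\label{idemsec}

Rings have an identity element, and the zero ring is allowed. Call a
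ring $R$ with a two-sided ideal $I$ an \emph{admissible pair} if
\begin{itemize}
\item $r\in Ir$ for every $r\in I$, and
\item $R/I$ is isomorphic to the ring $C(X,\Z)$ of continuous functions
from some Boolean space $X$ to $\Z$.
\end{itemize}
Let $\mathcal C(R,I)$ be the set of operations
\[
r_1x_1+\cdots+r_nx_n
\]
on $R$ such that $\sum r_i=1$ and each $r_i$ is idempotent modulo $I$.
At each point of $X$, one $r_i$ has value $1$ and the others have value
$0$. It follows that $\mathcal C(R,I)$ is a clone, and that
$r_ir_j\in I$ for $i\neq j$. Let $\V(R,I)$ be the variety generated by
$\mathbf R=\langle R;\mathcal C(R,I)\rangle$.

The case $I=R$ gives the affine $R$-modules. The case $I=0$ gives the
sets acted on by a Boolean ring, studied by Bergman \cite{B}.

\begin{thm}\label{idem}
The following hold.
\begin{enumerate}
\item If $\V$ is an idempotent abelian variety, then $(R_\V,I_\V)$ is
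admissible and $\V$ is term equivalent to $\V(R_\V,I_\V)$.
\item If $(R,I)$ is admissible, then $\V(R,I)$ is an idempotent abelian
variety, and its pair is isomorphic to $(R,I)$.
\end{enumerate}
Thus the idempotent abelian varieties, up to term equivalence,
correspond bijectively to the admissible pairs, up to isomorphism.
\end{thm}

\begin{proof}
We begin with (1), writing $R=R_\V$ and $I=I_\V$. Idempotence and
(\ref{lin}) give
\begin{equation}\label{idlin}
\sum_i\partial_it=1\qquad\text{and}\qquad
[t(\w a)]=[b]+\sum_i\partial_it\,([a_i]-[b]).
\end{equation}

Call a term $h(\w x,\w y,z)$ a \emph{shift} if
$\V\models h(\w x,\w x,z)\approx z$. Identifying the variables $\w z$
of a cancelling term produces a ternary shift with the same first
coefficient. Exchanging $x$ and $y$ negates this coefficient. Forming
$h(x,y,h'(x,y,z))$ adds the first coefficients of $h$ and $h'$. So
every $r\in I$ equals $\partial_xk_r$ for some ternary shift $k_r$, and
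\begin{equation}\label{shift}
[k_r(a,b,c)]=[c]+r([a]-[b]).
\end{equation}
Ternary shifts are cancelling, so Lemma~\ref{ideal}(2) shows that
$r\in Ir$ for all $r\in I$.

\begin{clm}\label{rho}
The folds of any $\A\in\V$ form a congruence $\rho$, and $\A/\rho$ is
strongly abelian.
\end{clm}

\cproof
A \emph{translation} is a map $\tau(z)=h(\w c,\w d,z)$ with $h$ a
shift. Translations are closed under composition. By (\ref{shift}), for
each $v\in ID(\A)$ there is a translation with $[\tau z]=[z]+v$ for all
$z$.

If $(p,q)$ is a fold, then so is $(p,\tau q)$. Indeed, in the notation
of (\ref{fold}),
\[
h(\w d,\w d,t(\w a,\w u))=p=h(\w c,\w c,t(\w b,\w v)),\qquad
h(\w c,\w d,t(\w b,\w u))=\tau q .
\]

Let $(p,q)$ be a fold. By Lemma~\ref{ideal}(1) we may choose $\tau$
with $[\tau q]=[p]$. Then $\tau q=p$ by Theorem~\ref{II}. Since $(q,q)$
is a fold, so is $(q,\tau q)=(q,p)$. Thus $\rho$ is symmetric, and
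every fold has the form $(q,\tau q)$. The previous paragraph now shows
that $\rho$ is transitive. It is preserved by unary polynomials, so it
is a congruence. It contains every pair $(k(a,a,\w c),k(b,a,\w c))$
with $k$ cancelling, so $\A/\rho$ is strongly abelian.
\cqed

A \emph{projection algebra} is one whose term operations are all
projections.

\begin{clm}\label{proj}
Every strongly abelian member of $\V$ is a subdirect product of
projection algebras.
\end{clm}

\cproof
By Corollary~\ref{kks} it suffices to treat a subdirectly irreducible
member. Let $t$ be a term. Let $\eta_i$ be the common kernel of the
maps obtained from $t$ by fixing all variables but the $i$th.
Idempotence gives $\bigcap_i\eta_i=0$.

Each $\eta_i$ is a congruence. To see this for $i=1$, let
$a\mathrel{\eta_1}b$ and let $g$ be a term. Then
$t(g(a,\dots,a),\w d)=t(g(b,\dots,b),\w d)$. As the algebra is strongly
abelian, $t(g(a,\w c),\w d)=t(g(b,\w c),\w d)$ for all $\w c$.

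Hence some $\eta_i$ is $0$. If $a=t(\w b)$, then
$t(a,\dots,a)=t(\w b)$, and the strongly abelian property gives
$a\mathrel{\eta_i}b_i$. So $t$ is the $i$th projection.
\cqed

A projection algebra $\mathbf P$ has $L(\mathbf P)=\Z[P]$. By the two
claims, $[a]=[b]$ in $L(\A)$ therefore implies that $(a,b)$ is a fold.
By Theorem~\ref{II} it then implies $a=b$. So $a\mapsto[a]$ is
injective for every $\A\in\V$.

\begin{clm}\label{specker}
There is a Boolean space $X$ with $R/I\cong C(X,\Z)$. The idempotents
of $R/I$ are exactly the residues of the coefficients of terms.
\end{clm}

\cproof
Every coefficient equals $\partial_xt$ for some binary term $t(x,y)$.
Suppose that binary terms $s$ and $t$ agree on all projection algebras
in $\V$. By Claims~\ref{rho} and \ref{proj}, $(s,t)$ is a fold of the
free algebra $\F$ on $x,y$. By (\ref{idlin}) we have
$D(\F)=R([x]-[y])$. So Lemma~\ref{ideal}(1) and (\ref{faith}) give
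$\partial_xs\equiv\partial_xt\pmod I$.

Projection algebras satisfy
\[
t(t(x,y),y)\approx t(x,y)\qquad\text{and}\qquad
t(s(x,y),y)\approx s(t(x,y),y).
\]
Hence the residues of coefficients form a set $B$ of commuting
idempotents. This set is closed under products and under
$e\mapsto1-e$, and it generates $R/I$ additively.

Let $X$ be the set of ring homomorphisms $R/I\to\Z$. It is a closed
subspace of $\{0,1\}^B$, so it is a Boolean space. Consider the
evaluation map $R/I\to C(X,\Z)$. The elements of $B$ give a Boolean
algebra of clopen sets that separates points, so they give all clopen
sets. Hence evaluation is onto. It remains to prove that it is
injective, which also gives the second assertion.

A nonzero element of $R/I$ can be written as $\sum n_je_j$, with
nonzero integers $n_j$ and nonzero orthogonal $e_j\in B$. Let $e_1$ be
the residue of $\partial_xt$. By the first paragraph, $t(x,y)\approx y$
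fails in some projection algebra $\mathbf P\in\V$. The ring $R$ acts on
the nonzero free abelian group $D(\mathbf P)$ by integer scalars. The
ideal $I$ acts as zero, since $\mathbf P$ is strongly abelian. This
action defines $\chi\in X$ with $\chi(e_1)=1$, and so
$\chi(\sum n_je_j)=n_1\neq0$.
\cqed

We have shown that $(R,I)$ is admissible. By (\ref{lin}) and
(\ref{idlin}), the rule $t\mapsto\sum\partial_it\,x_i$ is a
homomorphism from the clone of $\V$ to $\mathcal C(R,I)$. It is
injective by (\ref{idlin}) and the injectivity of $a\mapsto[a]$.

To see that it is onto, let $\sum r_ix_i\in\mathcal C(R,I)$. Choose
binary terms $t_i$ with $\partial_1t_i\equiv r_i\pmod I$, and put
\[
t=t_1(x_1,t_2(x_2,\dots,t_{n-1}(x_{n-1},x_n)\dots)).
\]
The $r_i$ are orthogonal modulo $I$, so $d_i:=r_i-\partial_it$ lies in
$I$ for each $i$. Apply to $t$ the maps $z\mapsto k_{d_i}(x_i,x_n,z)$
for $i<n$. By (\ref{shift}), the resulting term has coefficients
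$r_1,\dots,r_n$. This proves (1).

\medskip

For (2), let $t(x,\w y)=fx+\sum g_jy_j$ belong to $\mathcal C(R,I)$.
Each $fg_j$ lies in $I$. There is a single $\iota\in I$ with
$(1-\iota)fg_j=0$ for all $j$. Indeed, suppose that $\iota'$ works for
the earlier indices. Choose $\iota''\in I$ with
$(1-\iota'')(1-\iota')fg_j=0$, and put
$1-\iota=(1-\iota'')(1-\iota')$.

Let $u=(1-\iota)f$. Then $u\equiv f\pmod I$ and $ug_j=0$ for all $j$.
Since $f+\sum g_j=1$, we also have $uf=u$. The operation
\[
h(z,x,x')=(1-u)z+(u-f)x+fx'
\]
lies in $\mathcal C(R,I)$ and satisfies the Klukovits identity
\begin{equation}\label{kluk}
h(t(x,\w y),x,x')\approx t(x',\w y).
\end{equation}
Such identities imply the term condition, one variable at a time. So
$\V(R,I)$ is abelian, and it is clearly idempotent.

Let $(R',I')$ be the pair of $\V(R,I)$. The surjection
$D(\mathbf R)\to R$ given by $[a]-[b]\mapsto a-b$ carries the $i$th
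coefficient of $\sum r_ix_i$ to left multiplication by $r_i$. We obtain
a ring homomorphism $\varphi\colon R'\to R$. By (1), applying $\varphi$
to coefficients is a bijection from $\mathcal C(R',I')$ to
$\mathcal C(R,I)$.

For any admissible pair, $rx-ry+z$ belongs to the clone exactly when
$r$ lies in the ideal. So $\varphi$ maps $I'$ bijectively onto $I$.
From the binary operations we see that $\varphi$ is also a bijection
between the sets of elements that are idempotent modulo the ideals.
These sets generate the rings, so $\varphi$ is onto. Moreover, the
induced map $R'/I'\to R/I$ kills no nonzero idempotent. Every nonzero
ideal of a ring $C(X',\Z)$ contains a nonzero integer multiple of a
nonzero idempotent, and $R/I$ is torsion-free. Hence the induced map is
injective, and $\varphi$ is an isomorphism of pairs.

The pair of a variety depends only on its clone, so the final assertion
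follows from (1) and (2).
\end{proof}

\begin{cor}
Every idempotent abelian variety is Hamiltonian, that is, every
subuniverse of each of its members is a congruence class.
\end{cor}

\begin{proof}
By \cite{Kl}, a variety is Hamiltonian if and only if each term $t$
admits a term $h$ satisfying (\ref{kluk}).
\end{proof}

\section{Beyond abelian varieties}\label{beyond}

Theorem~\ref{crit} holds in every algebra. Combining it with the
two-step argument of Lemma~\ref{key} gives the division into two types
under a much weaker hypothesis than that of Section~\ref{main}.

\begin{thm}\label{nil}
Let $\V$ be a variety with the following property: if
$\gamma\le\alpha$ are congruences of a member of $\V$ and $\alpha$ is
abelian, then $\alpha/\gamma$ is nilpotent. Then every abelian minimal
congruence of a member of $\V$ is strongly abelian or linear.
\end{thm}

\begin{proof}
Suppose that $\mu$ is an abelian minimal congruence of $\A\in\V$ and
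has neither property. Consider the pairs $(a,b)\in\mu$ such that
$k(a,c)=k(b,c)$ for every polynomial $k$ cancelling on $a/\mu$ and
every $c\in a/\mu$. They form a congruence, because $k(f(x),f(y))$
cancels on $a/\mu$ whenever $f$ is a unary polynomial and $k$ cancels
on $f(a)/\mu$. By Theorem~\ref{crit} and the term condition, this
congruence is not $0$. So it equals $\mu$.

\begin{clm}\label{rigid}
There are a polynomial $g(\w x,\w y)$ and tuples $\w c$ and
$\w e\mathrel\mu\w f$ such that $g(\w c,\w e)\ne g(\w c,\w f)$ and the
following holds. If $w(z,\w x)$ is a polynomial and
$w(g(\w x,\w e),\w x)$ is constant for $\w x\mathrel\mu\w c$, then
\[
w(g(\w c,\w e),\w c)=w(g(\w c,\w f),\w c).
\]
\end{clm}

\cproof
Suppose there are no such data. Since $\mu$ is not strongly abelian, we
have (\ref{fold}) with $\w a\mathrel\mu\w b$, $\w u\mathrel\mu\w v$ and
$p\ne q$. The failure of the claim for $(t,\w b,\w u,\w v)$ gives a
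polynomial $w$ with
\[
w(p,\w a)=w(q,\w b)\ne w(p,\w b).
\]
Its failure for $(w,p,\w b,\w a)$ gives a polynomial $w'$ such that
$k(x,y)=w'(w(x,\w b),y)$ cancels on $p/\mu$ and
\[
k(p,p)\ne w'(w(p,\w a),p)=k(q,p).
\]
This contradicts the first paragraph of the proof.
\cqed

Let $\Omega$ be the set of tuples that are $\mu$-related to $\w c$. Let
$\mathbf P\le\A^\Omega$ be generated by the constant functions and the
projections $\w x$. The relation $\alpha$ of being pointwise
$\mu$-related is an abelian congruence of $\mathbf P$. Let
$\gamma\le\alpha$ be generated by $(g(\w x,\w e),g(\w x,\w f))$.

The images of this pair under unary polynomials of $\mathbf P$ have the
form
\[
\big(w(g(\w x,\w e),\w x),\;w(g(\w x,\w f),\w x)\big).
\]
If one entry is a constant function, then so is the other, by the term
condition. The two constants are then equal by Claim~\ref{rigid}. Hence
each constant function is alone in its $\gamma$-class, and we may
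regard $\A$ as a subalgebra of $\mathbf P/\gamma$.

Put $\theta=\theta_0=\alpha/\gamma$ and
$\theta_{i+1}=[\theta,\theta_i]$. Then $\mu\subseteq\theta_0$. Suppose
that $\mu\subseteq\theta_i$. In $\mathbf P/\gamma$ we have
$g(\w x,\w e)=g(\w x,\w f)$, with $\w x\mathrel\theta\w c$ and
$\w e\mathrel{\theta_i}\w f$. So $\theta_{i+1}$ contains
$(g(\w c,\w e),g(\w c,\w f))$, which generates $\mu$ in $\A$. By
induction $\mu\subseteq\theta_i$ for all $i$. Thus $\theta$ is not
nilpotent, contrary to the hypothesis.
\end{proof}

In a nilpotent variety every congruence is nilpotent, and so every
minimal congruence is abelian.

\begin{cor}
In a nilpotent variety every prime quotient is strongly abelian or
linear. In particular, every simple algebra in such a variety is
strongly abelian or quasi-affine. \qed
\end{cor}

We end with three examples that mark the limits of these results. The
first shows that the linear part need not carry a Maltsev polynomial,
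even locally.

\begin{exmp}\label{ex1}
Let $\A$ be $\mathbb Q$ with all operations $\sum r_ix_i$, where
$r_i\in\mathbb Q$ and the norm $\sum|r_i|$ is less than $1$. Every term
operation is of this form or is a projection. Let $t(\w x,\w y)$ have
norm less than $1$, and choose $n$ with $\|t\|+2/n<1$. Put
$c_i=t(\w x',(1-\frac in)\w y+\frac in\w y')$. Then
\[
w_i(z)=c_i+\tfrac1n\big(z-t(\w x,\w y)\big)\qquad(0\le i<n)
\]
is a term operation in $z,\w x,\w x',\w y,\w y'$. It sends
$t(\w x,\w y)$ to $c_i$ and $t(\w x,\w y')$ to $c_{i+1}$. Since
$c_0=t(\w x',\w y)$ and $c_n=t(\w x',\w y')$, these identities show
that $\A$ generates an abelian variety.

Every map $rx+c$ with $|r|<1$ is a polynomial, so $\A$ is simple. The
term $(x-y)/3$ shows that $\A$ is not strongly abelian. A polynomial
that is Maltsev on a two-element set would have first and third
coefficients equal to $1$, and there is no such polynomial.
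\end{exmp}

The second example shows that the two parts in Theorem~\ref{II} need
not be subdirect factors.

\begin{exmp}\label{ex2}
Let $A=\Z_3\cup\{0'\}$, and let $\pi\colon A\to\Z_3$ fix $\Z_3$ and
send $0'$ to $0$. Give $A$ the operation $m(x,y,z)=\pi x-\pi y+\pi z$,
together with the unary operation $u$ that fixes $1,2,0'$ and sends $0$
to $0'$. A term operation that is not a projection has the form $\ell$
or $u\circ\ell$, where $\ell=\sum r_i\pi x_i$ and $\sum r_i=1$. The
operation $h=\pi z-r_1\pi x+r_1\pi x'$, or $u\circ h$ respectively,
satisfies (\ref{kluk}). So the generated variety is abelian.

The congruences of $\A$ are $0<\ker\pi<1$, so $\A$ is subdirectly
irreducible. The operation $m$ shows that $\A$ is not strongly abelian.
The polynomials $m(x,0,y)$ and $u(m(x,0,y))$ agree at exactly three
points of $\{1,2\}\times\{0,1\}$. Hence $[0]=[0']$, and $\A$ is not
quasi-affine.
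\end{exmp}

The last example shows that Theorem~\ref{nil} needs some hypothesis on
the variety.

\begin{exmp}\label{ex3}
Let $A$ be countably infinite, and fix $a\ne b$ in $A$. Take as
operations all injective unary and binary operations whose range does
not contain both $a$ and $b$. Add one binary operation $t$ whose range
omits $a$ and $b$, and which is injective except that $t(a,a)=t(b,b)$.

Consider a term in which no variable is repeated. Only a variable can
take both values $a$ and $b$. By induction, two assignments give the
same value exactly when they agree except at subterms $t(x,y)$, with
$x,y$ variables, where $(a,a)$ may be exchanged with $(b,b)$. Such an
exchange alters both variables, so the term condition holds. Thus $\A$
is abelian.

The unary operations map any two distinct elements onto any
two-element set other than $\{a,b\}$, so $\A$ is simple. It is not
strongly abelian, since $t(a,a)=t(b,b)\ne t(b,a)$. It is not
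quasi-affine, since two of its binary operations agree at exactly three
points of $\{a,b\}^2$.
\end{exmp}

\end{document}
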